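\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{overview}{Overview}
\newtheorem*{Assumption}{Assumption}
\newtheorem*{Question}{Question}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\cind}{cind}
\DeclareMathOperator{\cobdim}{cobdim}
\DeclareMathOperator{\updim}{updim}
\DeclareMathOperator{\actdim}{actdim}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\HX}{HX}
\DeclareMathOperator{\CX}{CX}
\DeclareMathOperator{\id}{id}

\begin{document}
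\title{A converse to the coarse van Kampen obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine Banerjee's coarse obstruction dimension to an invariant, the coarse index, and determine when it is a complete obstruction. If $2n\geq 3k+2$, a subspace of a uniformly contractible $k$-complex coarsely embeds in a uniformly contractible $n$-manifold exactly when its coarse index is at most $n$. For every $n\geq3$ this range is optimal. As applications, we show that the integral coarse van Kampen class is complete for $k\geq4$, and that the coarse obstruction dimension of a group is at most its action dimension.
\end{abstract}

\maketitle

\section{Introduction}

The two-point configuration space plays two roles in classical embedding theory. Let $K$ be a finite $k$-complex and let $\delta(K)\subset K^2$ be the diagonal. An embedding of $K$ in $\rr^n$ gives a $\zz_2$-equivariant map $K^2-\delta(K)\to S^{n-1}$, and van Kampen's class is the first obstruction to such a map. Conversely, by the Haefliger--Weber theorem \cite{Haefliger,Weber}, an equivariant map produces an embedding when $2n\geq3k+3$. This article proves a coarse version of the second statement.

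Coarse versions of the first statement are due to Bestvina, Kapovich and Kleiner \cite{BKK}, Yoon \cite{Yoon} and Banerjee \cite{B}. Banerjee defines classes $cvk^n(X)$ in the equivariant coarse cohomology of $X^2-\delta(X)$, for any separable metric space $X$. The last degree in which they are nonzero is the coarse obstruction dimension $\cobdim(X)$. The main theorem of \cite{B} is that a coarse embedding $X\to Y$ forces $\cobdim(X)\leq\cobdim(Y)$. Its principal use is to exclude coarse embeddings into manifolds.

Following \cite{BKK}, let $\updim(X)$ be the least $n$ such that $X$ coarsely embeds in a contractible $n$-manifold with a proper metric that is uniformly contractible along the image of $X$. The manifold may have boundary. We represent the coarse configuration space by a system of free $\zz_2$-complexes $D_\rho(X)$. The \emph{coarse index} $\cind(X)$ is the least $n$ such that one of them maps equivariantly to $S^{n-1}$. It gives a finer obstruction than $\cobdim$.

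\begin{Theorem}\label{t:obstruction}
If $X$ coarsely embeds in $Y$, then $\cind(X)\leq\cind(Y)$. For every separable metric space $X$,
\[
\cobdim(X)\leq\cind(X)\leq\updim(X).
\]
\end{Theorem}

This is an adaptation of the arguments of \cite{BKK,Yoon,B}. Our main result is the converse. By a \emph{$k$-complex} we mean a locally finite simplicial complex of dimension at most $k$. When we call it uniformly contractible, this refers to any proper metric inducing its topology.

\begin{Theorem}\label{t:main}
Suppose that $X$ coarsely embeds in a uniformly contractible $k$-complex and that $2n\geq3k+2$. The following are equivalent.
\begin{enumerate}
\item $\cind(X)\leq n$.
\item $\updim(X)\leq n$.
\item $X$ coarsely embeds in a proper, uniformly contractible $n$-manifold without boundary.
\end{enumerate}
If $n\geq5$, the manifold in \textup{(3)} can be taken homeomorphic to $\rr^n$.
\end{Theorem}

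The hypothesis on $X$ holds for every group with a finite $k$-dimensional classifying space, and for every subset of such a group. It also holds for every proper metric space of asymptotic dimension less than $k$, since such a space coarsely embeds in a product of $k$ locally finite trees \cite[Theorem 3.5]{DZ}. The inequality cannot be relaxed.

\begin{Theorem}\label{t:sharp}
If $n\geq3$ and $2n\leq3k+1$, there is a uniformly contractible $k$-complex $X$ with $\cind(X)\leq n<\updim(X)$.
\end{Theorem}

We also obtain the following.
\begin{itemize}
\item For $k\geq4$, a space $X$ as in Theorem~\ref{t:main} coarsely embeds in a uniformly contractible $(2k-1)$-manifold if and only if the integral version of $cvk^{2k}(X)$ vanishes. This is false for $k=2,3$ (Theorem~\ref{t:vk}).
\item For a finitely generated group $G$, the least dimension $\actdim(G)$ of a contractible manifold with a proper $G$-action is at least $\updim(G)$ \cite[\S3]{BKK}. So Theorem~\ref{t:obstruction} gives $\cobdim(G)\leq\actdim(G)$, as conjectured in the last remark of \cite[\S9]{B}. (The question following that remark is printed with the opposite inequality.)
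\item For $m=2^j-1$ and $j\geq4$, there is a right-angled Coxeter group $W$ with $\cobdim(W)\leq m+5$ and $\cind(W)\geq2m-2j$ (Theorem~\ref{t:gap}). Thus, even for groups, the new lower bound can be asymptotically twice the old one.
\end{itemize}

The closest earlier constructions that we know concern particular groups. For instance, Avramidi, Davis, Okun and Schreve \cite{ADOS} bound the action dimension of a right-angled Artin group by embedding a link in a sphere. Our proof has two classical models. One is the removal of singularities of Gromov and Eliashberg \cite{GE}, in the form used to prove Haefliger's theorem in \cite{Szucs}. We apply it only on the frontier of a neighborhood of the diagonal, which saves one dimension. The other is embedding up to homotopy, due to Stallings and Wall \cite{Wall}. The sources of the counterexamples are given in Section~\ref{s:sharp}.

\begin{overview}
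Section~\ref{s:prelim} fixes conventions. Section~\ref{s:index} defines the coarse index and proves Theorem~\ref{t:obstruction}. Sections~\ref{s:double} and~\ref{s:manifold} prove Theorem~\ref{t:main}, and Section~\ref{s:vk} applies it to the van Kampen class. Section~\ref{s:sharp} proves Theorem~\ref{t:sharp}. Section~\ref{s:gap} treats the Coxeter groups.
\end{overview}

\section{Preliminaries}\label{s:prelim}

\subsection{Conventions}
A function $f$ between metric spaces is a \emph{coarse embedding} if $d(fx,fy)$ is bounded above and below by nondecreasing functions of $d(x,y)$ that tend to infinity. All other maps are continuous. We write $N_r(X)$ for the closed $r$-neighborhood of a subset $X$.

The group $\zz_2$ acts on $X^2$ by exchanging the factors and on spheres antipodally. A map $\Phi$ from an invariant subset of $X^2$ to $\rr^n$ is \emph{antisymmetric} if $\Phi(y,x)=-\Phi(x,y)$. Such a map on a closed invariant subset extends antisymmetrically to $X^2$, by Tietze's theorem and antisymmetrization. For a free $\zz_2$-space $D$, we let $w\in H^1(D/\zz_2;\zz_2)$ be the class of the double cover.

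\subsection{Filling}
A metric space $M$ is \emph{uniformly contractible along} $X\subset M$ if for every $r$ there is $R$ such that each $r$-ball centered in $X$ contracts in the concentric $R$-ball. It is \emph{uniformly contractible} if this holds with $X=M$.

Suppose a map to $M$ is given on a subcomplex of a polyhedral complex, that the subcomplex contains all vertices, and that the vertices go to $X$. The map then extends cell by cell, so that the diameter of the image of each new cell is bounded in terms of that of its boundary. We call this \emph{filling}. If $M$ is a complex with simplices of diameter at most $1$ and the given map is cellular, the extension can be taken cellular.

\subsection{General position}
Lipschitz conditions on a complex refer to its standard piecewise Euclidean metric.

\begin{Lemma}\label{l:gp}
Let $P$ be an open subset of a countable, locally finite complex of dimension less than $N$. Let $\Psi_0,\Psi_1,\ldots\colon P\to\rr^N$ be locally Lipschitz, with $\sum_{\alpha\geq1}\Psi_\alpha$ locally absolutely convergent in the Lipschitz norm. Suppose that $\Psi_1(p),\Psi_2(p),\ldots$ span $\rr^N$ for each $p$. Then $\Psi_0+\sum t_\alpha\Psi_\alpha$ has no zero for almost every $t\in[0,1]^{\nn}$.
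\end{Lemma}

\begin{proof}
Cover $P$ by countably many compact sets, on each of which some $N$ of the $\Psi_\alpha$ form a basis. Work on one such set and fix the other parameters. The equation for a zero expresses the $N$ remaining parameters as a Lipschitz function of $p$. Its image is null because $\dim P<N$. Now apply Fubini's theorem.
\end{proof}

\section{The coarse index}\label{s:index}

Let $P(X)$ be the simplicial complex of all nonempty finite subsets of $X$, and put $\size\sigma=\diam\sigma+\dim\sigma$. A \emph{gauge} is a nondecreasing function $\rho\colon[0,\infty)\to[0,\infty)$. The cells $\sigma\times\tau$ of $P(X)^2$ with
\[
d(\sigma,\tau)>\rho\bigl(\max\{\size\sigma,\size\tau\}\bigr)
\]
form a free $\zz_2$-CW complex $D_\rho(X)$, which shrinks as $\rho$ grows.

\begin{Definition}
The \emph{coarse index} $\cind(X)$ is the least $n\geq0$ such that some $D_\rho(X)$ maps equivariantly to $S^{n-1}$, where $S^{-1}=\emptyset$. It is $\infty$ if there is no such $n$.
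\end{Definition}

\begin{Lemma}\label{l:basic}
Let $f\colon X\to Y$ be a coarse embedding.
\begin{enumerate}
\item For each $\rho$ there is $\rho'$ such that $f$ induces an equivariant map $D_{\rho'}(X)\to D_\rho(Y)$.
\item If $Y$ is uniformly contractible along $f(X)$, some $D_\rho(X)$ maps equivariantly to $Y^2-\delta(Y)$.
\item Let $C$ be a compact polyhedron with an involution $t$. Suppose that for each $R$ there is a map $a\colon C\to X$ with $d(a(c),a(tc))\geq R$ for all $c$. Then $C$ maps equivariantly to every $D_\rho(X)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The size of $f(\sigma)$ is bounded in terms of the size of $\sigma$, and $d(f\sigma,f\tau)$ tends to infinity with $d(\sigma,\tau)$.

(2) Filling extends $f$ to $P(X)$ so that $\diam f(\sigma)$ is bounded in terms of $\size\sigma$. For large $\rho$, the map $f\times f$ sends $D_\rho(X)$ off the diagonal.

(3) Take $R>\rho(1+\dim C)+2$, and triangulate $C$ so that the images of simplices have diameter at most $1$. The values of $a$ on vertices define a simplicial map $a'\colon C\to P(X)$. Use $c\mapsto(a'(c),a'(tc))$.
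\end{proof}

We next compare this with \cite{B}. Let $\Lambda$ be an abelian group with a $\zz_2$-action, and let $C^m_{\zz_2}(X^2;\Lambda)$ consist of all equivariant functions of tuples $((x_0,y_0),\dots,(x_m,y_m))$. Write $\sigma=\{x_i\}$ and $\tau=\{y_i\}$. The subcomplex $\CX^*_{\zz_2}(X^2-\delta(X);\Lambda)$ of \cite{B} is defined by the following condition: for each $r$ there is $R$ such that the cochain vanishes when $\diam\sigma,\diam\tau\leq r$ and $d(\sigma,\tau)>R$. Its cohomology is $\HX^*_{\zz_2}$. For $X=\ell^\infty$ and $\Lambda=\zz_2$ this is $\zz_2$ in each degree $n\geq2$, and $cvk^n(X)$ is the pullback of the generator by a coarse embedding $X\to\ell^\infty$ \cite[\S\S5--6]{B}. By convention, $\cobdim(X)$ is $0$ if $X$ is bounded, and is $1$ if $X$ is unbounded and all these classes vanish.

\begin{Prop}\label{p:compare}
For $m\geq1$ there is a natural isomorphism
\[
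\varinjlim_\rho H^m(D_\rho(X)/\zz_2;\Lambda)\cong\HX^{m+1}_{\zz_2}(X^2-\delta(X);\Lambda),
\]
with local coefficients on the left. For $\Lambda=\zz_2$ and separable $X$, it takes $w^m$ to $cvk^{m+1}(X)$. Hence $\cobdim(X)$ is the least $n\geq0$ such that $w^n=0$ on some $D_\rho(X)$.
\end{Prop}

\begin{proof}
The tuples for which $\sigma\times\tau$ is a cell of $D_\rho(X)$ form a simplicial set $\hat D_\rho$. It maps affinely and equivariantly to $D_\rho(X)$. The preimage of a closed cell consists of all tuples of its vertices and is contractible, so this map is a homotopy equivalence. A cochain lies in $\CX^m_{\zz_2}$ exactly when it vanishes on some $\hat D_\rho$. We therefore have an exact sequence
\[
0\to\CX^*_{\zz_2}(X^2-\delta(X);\Lambda)\to C^*_{\zz_2}(X^2;\Lambda)\to\varinjlim C^*_{\zz_2}(\hat D_\rho;\Lambda)\to0.
\]
Coning to a point of $\delta(X)$ shows that the middle term has no cohomology in positive degrees. This gives the isomorphism. By Lemma~\ref{l:basic}(3), $S^m$ maps equivariantly to every $D_\rho(\ell^\infty)$. So $w^m$ corresponds to the generator for $\ell^\infty$, and the rest follows by naturality.
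\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:obstruction}]
Monotonicity is Lemma~\ref{l:basic}(1). The first inequality follows from Proposition~\ref{p:compare}, since $w^n=0$ on $S^{n-1}$. If $M$ is a contractible $n$-manifold without boundary, a coordinate chart induces a homotopy equivalence $\rr P^{n-1}\simeq(M^2-\delta(M))/\zz_2$ \cite[\S2.1]{BKK}. So $M^2-\delta(M)$ maps equivariantly to $S^{n-1}$. The same holds if $M$ has boundary, by attaching an open collar. Lemma~\ref{l:basic}(2) now gives the second inequality.
\end{proof}

\section{Separating near and distant double points}\label{s:double}

In Theorem~\ref{t:main}, the implications $(3)\Rightarrow(2)\Rightarrow(1)$ are now clear, and the case $k=0$ is trivial. Let $k\geq1$, so that $n\geq k+2$. Let $X$ coarsely embed in a uniformly contractible $k$-complex $T$. Subdivide $T$ so that its simplices have diameter at most $1$. Up to coarse equivalence, we may assume that $X$ is a nonempty set of vertices of $T$ with the induced metric. In particular, bounded subsets of $X$ are finite.

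Sending each vertex to a nearest point of $X$ defines a simplicial map $T\to P(X)$. Let $E_\rho\subset T^2$ be the preimage of $D_\rho(X)$, an invariant subcomplex. We use only the following consequence of $\cind(X)\leq n$.

\begin{Assumption}
In Sections~\ref{s:double} and~\ref{s:manifold}, $2n\geq3k+2$ and some $E_\rho$ maps equivariantly to $S^{n-1}$.
\end{Assumption}

Call $V\subset T^2$ \emph{narrow} if the distance function is bounded on $V\cap N_i(X)^2$ for each $i$. Call a closed invariant subset of $T^2$ \emph{proper} if its projections to $T$ are proper maps.

\begin{Lemma}\label{l:V}
There is a narrow, proper subcomplex $V\subset T^2$ containing $\delta(T)$ in its interior, whose frontier $A$ maps equivariantly to $S^{n-1}$. Moreover, $A$ is a subcomplex of dimension at most $2k-1$.
\end{Lemma}

\begin{proof}
The complement of $E_\rho$ is narrow, because the nearest point map has bounded displacement on each $N_i(X)$. Fix $x_0\in X$, and let $T^\circ$ be the union of the simplices not containing $x_0$. Since $k<n$, the map $E_\rho\to S^{n-1}$ extends over $\{x_0\}\times T^\circ$, and by symmetry over $T^\circ\times\{x_0\}$. Extend it to an antisymmetric map $\Phi\colon T^2\to\rr^n$. Its zero set is narrow.

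We modify $\Phi$ to make the zero set proper. Let $c_s$ be a contraction of $T$, with $c_s=\id$ for $s\leq0$ and $c_s\equiv x_0$ for $s\geq1$. Put $\phi_t(x)=c_{t-d(x,x_0)}(x)$ and $\ell(x)=d(x,X)$, and define
\[
\Phi'(x,y)=\Phi\bigl(\phi_{\ell(y)-\ell(x)}(x),\ \phi_{\ell(x)-\ell(y)}(y)\bigr).
\]
This map is antisymmetric. On $N_i(X)^2$ only the maps $\phi_t$ with $t\leq i$ occur. These have uniformly bounded displacement, so the zero set of $\Phi'$ is narrow. Now let $x$ range over a compact set. If $\ell(y)$ is large, then $\Phi'(x,y)=\Phi(x_0,y)\neq0$. If $\ell(y)$ is bounded and $\Phi'(x,y)=0$, narrowness confines $y$ to a compact set. So the zero set is proper.

Let $V$ be the union of the closed cells that meet the zero set of $\Phi'$. The zero set lies in the interior of $V$, so $\Phi'\neq0$ on $A$. Each cell of $A$ is a proper face of a cell outside $V$, so $\dim A<2k$.
\end{proof}

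\begin{Prop}\label{p:split}
There is a map $f\colon T\to\rr^n$ with $f(x)\neq f(y)$ for all $(x,y)\in A$, each of whose coordinates tends to $+\infty$ at infinity.
\end{Prop}

\begin{proof}
Start with a locally Lipschitz antisymmetric map $\Phi=(\Phi_1,\dots,\Phi_n)\colon A\to\rr^n-0$. Say that $\Phi_j$ is \emph{split} if $\Phi_j(x,y)=f_j(x)-f_j(y)$ for a locally Lipschitz function $f_j$ on $T$ tending to $+\infty$. Suppose that $\Phi_1,\dots,\Phi_{i-1}$ are split. We change $\Phi$, keeping it nowhere zero, so that $\Phi_i$ is split as well.

Let $G\colon A\to\rr^{n-1}$ consist of the coordinates other than $\Phi_i$, and put
\[
P=\{(x,y,z)\mid (x,y)\in A,\ (y,z)\in A,\ x\neq z\}.
\]
This is an open subset of a subcomplex of $A\times T$, so $\dim P\leq3k-1<2(n-1)$. We claim that a small perturbation of $G$ achieves
\begin{equation}\label{e:chain}
\bigl(G(x,y),G(y,z)\bigr)\neq0\quad\text{for all }(x,y,z)\in P.
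\end{equation}
Let $u_\alpha\colon T\to\rr^{n-1}$ run through the products of the coordinate vectors with a countable family of PL bump functions whose open supports form a basis of the topology. The entries of a triple in $P$ are distinct, so the vectors $(u_\alpha(x)-u_\alpha(y),u_\alpha(y)-u_\alpha(z))$ span $\rr^{2n-2}$. Since $A$ is proper, we can rescale the $u_\alpha$ so that they are summable in the Lipschitz norm and
\[
\sum_\alpha|u_\alpha(x)|<\min\{1,\tfrac12|\Phi(x,y)|\}\quad\text{whenever }(x,y)\in A.
\]
By Lemma~\ref{l:gp}, there is $u=\sum t_\alpha u_\alpha$ such that $G(x,y)+u(x)-u(y)$ satisfies \eqref{e:chain}. After this change $\Phi$ is still nowhere zero, and split coordinates remain split because $u$ is bounded.

Let $\Sigma=\{G=0,\ \Phi_i>0\}\subset A$. This set is closed, because $\Phi_i\neq0$ wherever $G=0$. Its two projections $\Sigma_1,\Sigma_2\subset T$ are closed, because $A$ is proper. They are also disjoint. Indeed, if $(x,y)$ and $(y,z)$ lie in $\Sigma$, then $x\neq z$ by antisymmetry of $\Phi_i$, and this contradicts \eqref{e:chain}.

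Choose nonnegative locally Lipschitz functions $\lambda,\mu$ on $T$ such that $\lambda$ is proper, $\mu=0$ on $\Sigma_2$, and $\mu(x)>\lambda(y)$ for all $(x,y)\in\Sigma$. Then $f_i=\lambda+\mu$ satisfies $f_i(x)>f_i(y)$ on $\Sigma$. The zero set of $G$ is the union of $\Sigma$ and its transpose. So replacing $\Phi_i$ by $f_i(x)-f_i(y)$ creates no zero.
\end{proof}

The double points of $f$ now fall into two separate parts, inside and outside $V$. We glue $T$ to itself along the first part. Put $s=2k-n$.

\begin{Prop}\label{p:quotient}
After subdividing $T$, there are a $k$-complex $T'$, a nondegenerate simplicial surjection $q\colon T\to T'$ with finite fibers, and a simplexwise linear map $f'\colon T'\to\rr^n$ with the following properties.
\begin{enumerate}
\item If $q(x)=q(y)$ and $x\neq y$, then $(x,y)\in V$ and $x,y$ lie in the $s$-skeleton $T^{(s)}$.
\item The map $f'$ is injective on the open star of each vertex, and its first coordinate tends to $+\infty$.
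\end{enumerate}
\end{Prop}

\begin{proof}
Since $A$ is proper, Proposition~\ref{p:split} remains true for sufficiently close approximations of $f$. So we may take $f$ linear on the simplices of a subdivision, with the images of any $n+1$ vertices affinely independent. If two simplices have at most $n+1$ vertices together, $f$ is injective on their union. Otherwise their images affinely span $\rr^n$ and meet in dimension at most $s$. Thus the double points of $f$ form a set of dimension at most $s$.

We may also assume that $f$ has no triple points. If $x,y,z$ are distinct and do not lie in one simplex, then $x-y$ and $y-z$ are linearly independent as vectors of barycentric coordinates. Since $3k<2n$, Lemma~\ref{l:gp} applies to $(f(x)-f(y),f(y)-f(z))$ and small perturbations of the images of the vertices.

The PL map $f$ is proper, so it is simplicial for suitable triangulations of $T$ and $\rr^n$ \cite[Chapter III]{Hudson}. Write $x\sim y$ if $f(x)=f(y)$ and $(x,y)\in V$. This is an equivalence relation, as there are no triple points. If $f(\sigma)=f(\tau)$, the set $\{(x,y)\in\sigma\times\tau\mid f(x)=f(y)\}$ is connected and misses $A$. Hence $\sigma$ and $\tau$ are identified entirely as soon as one pair of their points is. It follows that $T'=T/{\sim}$ is a simplicial complex, and that two of its simplices with a common vertex and the same image in $\rr^n$ are equal. So the induced map $f'$ is injective on open stars.
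\end{proof}

\section{Construction of the manifold}\label{s:manifold}

The gluing has changed the homotopy type of $T$. We repair this with cells of low dimension, thicken the result, and choose a metric.

\subsection{Controlled maps}
Each space $Y$ in this section comes with compact subsets $Y(x,i)$, called \emph{blocks}. They are indexed by $x\in X$ and integers $i\geq1$, and for fixed $x$ they increase and exhaust $Y$. A map $\phi\colon Y\to Y'$ is \emph{controlled} if for each $i$ there is $j$ such that
\[
\phi(Y(x,i))\subset Y'(x,j)\quad\text{for all }x\in X.
\]
Controlled homotopies are defined using the blocks $Y(x,i)\times I$. The block $T(x,i)$ is the union of the simplices meeting the closed $i$-ball about $x$, and $T'(x,i)=q(T(x,i))$. Subcomplexes receive blocks by intersection.

When the blocks are subcomplexes, simplicial approximation and homotopy extension preserve control. For the latter, note that the standard deformation retraction of $Y\times I$ onto $Y\times0\cup Y_0\times I$ preserves $\sigma\times I$ for every simplex $\sigma$. Also, if $Y$ has a controlled map to $T$, then for fixed $i$ its blocks form a locally finite family. In that case $Y_i=\bigcup_xY(x,i)$ is closed, and the map is proper on $Y_i$.

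\subsection{Repairing the homotopy type}

\begin{Lemma}\label{l:repair}
If $n<2k$, there is a $k$-complex $Y$ containing a subdivision of $T'$ such that $Y$ is controlled homotopy equivalent to $T$, the blocks of $Y$ are subcomplexes, and the simplices of $Y$ not in $T'$ have dimension at most $n-k$.
\end{Lemma}

\begin{proof}
Put $Z=T^{(s)}$, $B=T^{(s+1)}$, $Z'=q(Z)$ and $B'=q(B)$. Send each vertex of $Z'$ to a preimage closest to $X$. This assignment is controlled because $V$ is narrow. By filling, it extends to a controlled cellular map $r_0\colon Z'\to Z$. Filling again gives a controlled cellular homotopy $Z\times I\to B$ from the inclusion to $r_0q$. Extend it to a controlled homotopy $H\colon B\times I\to B$ with $H_0=\id$. All nontrivial fibers of $q$ lie in $Z$, so $H_1=rq$ for a controlled map $r\colon B'\to B$.

We want to attach the mapping cylinder of $r$. To keep the result locally finite, we first make $r$ proper. Let $K_m\subset T$ be the closed $m$-ball about $x_0$. Choose precompact open sets $U_m\supset r^{-1}(K_m)\cap B'_m$ exhausting $B'$, with $U_0=\emptyset$ and $\overline{U}_{m-1}\subset U_m$. Let $\lambda_m\colon B'\to[0,m]$ equal $0$ on $B'_m\cup\overline{U}_{m-1}$ and $m$ on $r^{-1}(K_m)-U_m$. The sum $\lambda=\sum\lambda_m$ is locally finite and is bounded on each $B'_i$. So
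\[
(r,\lambda)\colon B'\to B\times[0,\infty)
\]
is proper, and it is controlled for the blocks $B(x,i)\times[0,i]$.

Let $r^+$ be a simplicial approximation of this map, and let $\Cyl$ be its simplicial mapping cylinder \cite[\S2.C]{Hatcher}. It is locally finite, and
\[
\dim\Cyl\leq s+2=2k-n+2\leq\min\{k,n-k\}.
\]
Here the bound $n-k$ is precisely the hypothesis $2n\geq3k+2$. Choose an increasing function $j=j(i)\geq i$ such that $r^+(B'(x,i))\subset B(x,j)\times[0,j]$ for all $x$. Let $\Cyl(x,i)$ be the union of $B(x,j)\times[0,j]$ and the cylinder over $B'(x,i)$. Put $Y=T'\cup_{B'}\Cyl$, with blocks $T'(x,i)\cup\Cyl(x,i)$.

The space $Y$ is obtained by attaching $T$ to $\Cyl$ along $q\colon B\to\Cyl$. Within $\Cyl$ there are controlled homotopies
\[
q\simeq r^+q\simeq(rq,0)\simeq\iota,
\]
where $\iota(b)=(b,0)$. Attach $T\times I$ to $\Cyl$ along their concatenation $B\times I\to\Cyl$, and take as blocks the images of $(T(x,i)\times I)\sqcup\Cyl(x,i)$. The standard deformations of $T\times I$ give controlled deformation retractions of this space onto $Y$ and onto $\Cyl\cup_\iota T$. The latter has a controlled deformation retraction onto $T$, since $\Cyl$ has one onto $\iota(B)$.
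\end{proof}

If $n\geq2k$, we simply take $Y=T$.

\begin{Lemma}\label{l:immerse}
There is a proper, locally injective PL map $Y\to\rr^n$.
\end{Lemma}

\begin{proof}
Put $Y_0=T'$ if $n<2k$ and $Y_0=\emptyset$ otherwise. In both cases the simplices outside $Y_0$ have dimension at most $n-k$. Subdivide $Y$ barycentrically twice. Then $Y_0$ is a full subcomplex. Each closed vertex star lies in an open vertex star of the old triangulation, so $f'$ is injective on its intersection with $Y_0$.

Call the vertices outside $Y_0$ \emph{new}. Place them in $\rr^n$ one at a time, with first coordinates tending to $+\infty$. Choose each off the affine hull of any $n$ or fewer vertices that lie in $Y_0$ or have already been placed. This gives a proper, simplexwise linear extension $g$ of $f'$.

Suppose $g(x)=g(y)$, where $x\in\sigma$, $y\in\tau$ and $\sigma,\tau$ share a vertex. If both simplices lie in $Y_0$, then $x=y$. Otherwise $\dim\sigma+\dim\tau\leq n$, so they have at most $n+1$ vertices together. The equation $g(x)=g(y)$ is an affine relation among their images, and no new vertex can occur in it. So $x$ and $y$ have the same coordinates at new vertices. The remaining coordinates, if nonzero, normalize to two points of $Y_0$ in one closed star with the same image. These points coincide, so $x=y$.
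\end{proof}

\subsection{Thickening}
Let $N$ be the regular neighborhood of $Y$ induced by this immersion $g$ (compare \cite{LS}). We recall the construction, which is local. Triangulate so that $g$ is simplicial and injective on closed stars. For each simplex $\sigma$ of $Y$, take a copy $N_\sigma$ of the closed star of the barycenter of $g(\sigma)$ in the second derived subdivision of $\rr^n$. Glue $N_\sigma$ to $N_\tau$ along their intersection in $\rr^n$ whenever $\sigma$ is a face of $\tau$. Near $N_\sigma$, the result agrees with the derived neighborhood of the image of the star of $\sigma$. So $N$ is a PL $n$-manifold with boundary, immersed in $\rr^n$. Collapsing along the usual join lines gives a proper retraction $\pi\colon N\to Y$, and a deformation retraction that preserves the fibers of $\pi$.

Put $M=N\cup(\partial N\times[0,\infty))$. Extend $\pi$ to be constant on the collar lines, and let $c\colon M\to[0,\infty)$ be the collar coordinate, with $c=0$ on $N$. The manifold $M$ is contractible. It is homeomorphic to the interior of $N$, so it carries a flat Riemannian metric. We write $d_0$ for the associated distance.

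\begin{Lemma}\label{l:euclid}
If $n\geq5$, then $M$ is homeomorphic to $\rr^n$.
\end{Lemma}

\begin{proof}
In this case $\dim Y\leq k\leq n-3$. A homeomorphism that shrinks the collar moves any compact subset of $M$ into a regular neighborhood of a finite subcomplex of $Y$. The complement of this neighborhood is simply connected, by general position. Thus $M$ is a contractible open PL manifold that is simply connected at infinity. In dimension at least $5$ such a manifold is Euclidean \cite{Stallings}.
\end{proof}

\begin{Lemma}\label{l:blocks}
There are blocks on $M$, with $M(x,i)$ in the interior of $M(x,i+1)$, for which $M$ is controlled homotopy equivalent to $T$.
\end{Lemma}

\begin{proof}
Subdivide so that the blocks of $Y$ are full subcomplexes, and put $\theta=1/(k+2)$. Let $\omega_{x,i}(y)$ be the sum of the barycentric coordinates of $y$ at vertices outside $Y(x,i)$. Define
\[
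M(x,i)=\Bigl\{p\in M\Bigm| c(p)\leq i,\ \omega_{x,i}(\pi p)\leq\frac{i}{i+1}\,\theta\Bigr\}.
\]
These sets are compact and nested as required. Let $\kappa\colon Y\to Y$ replace each barycentric coordinate $t$ by $\max\{t-\theta,0\}$ and then normalize. Then $\kappa\pi(M(x,i))\subset Y(x,i)\subset M(x,i)$. The deformation retraction onto $Y$ and the linear homotopy from $\id_Y$ to $\kappa$ preserve both families of blocks. So the inclusion $Y\to M$ is a controlled homotopy equivalence.
\end{proof}

\subsection{The metric}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $a\colon T\to M$ and $b\colon M\to T$ be inverse controlled homotopy equivalences. The closed set $M_i=\bigcup_xM(x,i)$ lies in the interior of $M_{i+1}$. Summing Urysohn functions gives a continuous $h\colon M\to[1,\infty)$ with $M_i\subset\{h\leq i\}\subset M_{i+1}$.

Write $B_0(p,r)$ for the $d_0$-balls. Choose a positive function $\eta\leq1/h$ that is $1$-Lipschitz for $d_0$. Take it so small that each $B_0(p,\eta(p))$ is a Euclidean ball whose images under $h$ and $b$ have diameter at most $1$. Let $d_1$ be the path metric obtained by multiplying the flat length element by $\eta^{-2}$. Define
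\[
d_M(p,p')=d(bp,bp')+\min\bigl\{d_1(p,p')+|h(p)-h(p')|,\ h(p)+h(p')\bigr\}.
\]
The minimum satisfies the triangle inequality because $h$ is $1$-Lipschitz for the metric in its first entry. So $d_M$ is a metric, and it induces the topology of $M$.

We have $d_M(p,p')\geq|h(p)-h(p')|$. Hence $h$ and $b$ are bounded on any $d_M$-bounded set, which therefore lies in finitely many blocks. So $d_M$ is proper. The diameter of $M(x,i)$ is bounded in terms of $i$ alone. On $X$, the function $ha$ is bounded and $ba$ has bounded displacement. So $a|_X$ preserves distances up to an additive constant, and in particular it is a coarse embedding.

It remains to contract the ball $\beta$ of radius $r\geq1$ about $p$ within a radius that depends only on $r$.

Suppose first that $h(p)\geq8r$, and put $e=\eta(p)\leq1/(8r)$. Then $\beta$ lies in the $d_1$-ball of radius $r$. On $B_0(p,e/2)$ we have $e/2\leq\eta\leq3e/2$, and $3re^2<e/2$. A path from $p$ that leaves $B_0(p,3re^2)$ therefore has $d_1$-length at least $4r/3$. So $\beta$ lies in this Euclidean ball, which in turn lies in the $d_M$-ball of radius $12r+2$.

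Suppose next that $h(p)<8r$. Then $\beta\subset M_i$ for $i=\lceil9r\rceil+1$. The controlled homotopy from $\id_M$ to $ab$ moves $\beta$ to $ab(\beta)$ along tracks whose diameters are bounded in terms of $r$. Choose $x$ with $p\in M(x,i)$. The set $b(\beta)$ lies in the $r$-ball about $b(p)$, so it contracts in $T(x,j)$ for some $j$ depending only on $r$. Applying $a$ contracts $ab(\beta)$ in a block $M(x,j')$, where $j'$ again depends only on $r$.

Thus $M$ is uniformly contractible. Lemma~\ref{l:euclid} gives the last assertion.
\end{proof}

\section{Completeness of the coarse van Kampen obstruction}\label{s:vk}

Let $\zz(n)$ denote $\zz$ with the generator of $\zz_2$ acting by $(-1)^n$. The first obstruction to an equivariant map $D_\rho(X)\to S^{n-1}$ is a twisted Euler class in $H^n(D_\rho(X)/\zz_2;\zz(n))$, whose mod $2$ reduction is $w^n$. By Proposition~\ref{p:compare}, it defines an integral lift
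\[
cvk^{n+1}_{\zz}(X)\in\HX^{n+1}_{\zz_2}(X^2-\delta(X);\zz(n))
\]
of Banerjee's class.

\begin{Theorem}\label{t:vk}
Let $X$ coarsely embed in a uniformly contractible $k$-complex, with $k\geq4$. Then $X$ coarsely embeds in a proper, uniformly contractible $(2k-1)$-manifold if and only if $cvk^{2k}_{\zz}(X)=0$. For $k=2$ and $k=3$, the vanishing of this class is not sufficient.
\end{Theorem}

\begin{proof}
Put $n=2k-1$. The class vanishes whenever $\cind(X)\leq n$. So necessity follows from Theorem~\ref{t:obstruction}, and the last sentence from Theorem~\ref{t:sharp}.

Suppose that the class vanishes and $k\geq4$, so that $2n\geq3k+2$. We verify the Assumption of Section~\ref{s:double}. For large $\rho$, the first obstruction on $E=E_\rho$ is zero. As $\dim E\leq2k$, the only other obstruction lies in $H^{2k}(E/\zz_2;\pi_{2k-1}(S^{2k-2}))=H^{2k}(E/\zz_2;\zz_2)$. In the top degree, both the restriction and the transfer
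\[
H^{2k}(T^2;\zz_2)\to H^{2k}(E;\zz_2)\to H^{2k}(E/\zz_2;\zz_2)
\]
are onto. Since $T$ is contractible, the last group is zero.
\end{proof}

\section{Optimality of the range}\label{s:sharp}

We prove Theorem~\ref{t:sharp} with two families of uniformly contractible complexes $X$. In each case we establish two facts.
\begin{enumerate}
\item[(a)] There is an antisymmetric map $X^2\to\rr^n$ vanishing only on $\delta(X)$.
\item[(b)] There is no proper map $f\colon X\to M$ with uniformly bounded fibers, where $M$ is a contractible $n$-manifold without boundary.
\end{enumerate}
By Lemma~\ref{l:basic}(2), (a) gives $\cind(X)\leq n$. If $\updim(X)\leq n$, then filling over a fine triangulation of $X$, and adding a collar to the target, produces a map as in (b). So (b) gives $\updim(X)>n$.

\subsection{The case $k\geq n-1$}
This example is modeled on Skopenkov's theorem that the $3$-adic solenoid is not planar although its deleted product maps equivariantly to $S^1$ \cite{Sk}.

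Let $X_0$ be the mapping telescope of $S^1\leftarrow S^1\leftarrow\cdots$, with all maps $z\mapsto z^3$ and with a disc attached to the first circle. It is a contractible $2$-complex. Let $t\colon X_0\to[-1,\infty)$ be the height, so that the disc is $\{t\leq0\}$. Take a piecewise Euclidean metric that is invariant under the shift of the telescope, and multiply its length element by $2+t$. The resulting metric is proper. For fixed $r$, an $r$-ball at large height lies in a small conical neighborhood for the old metric, on which the factor is nearly constant. The other $r$-balls lie in one compact set. So $X_0$ is uniformly contractible, and so is the $(n-1)$-complex $X=X_0\times\rr^{n-3}$.

\begin{proof}[Proof of \textup{(a)}]
A point $x$ of height $t>-1$ has unit complex coordinates $x_j$ for $0\leq j<t+1$, with $x_{j+1}^3=x_j$. For two points of the same height $t$, put
\[
u_j=(x_j-y_j)(x_jy_j)^{(3^j-1)/2},\qquad\varepsilon_j=10^{-j}\min\{1,t+1-j\},
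\]
and let $\Phi(x,y)=\varepsilon_0u_0+\sqrt{-1}\sum_{1\leq j<t+1}\varepsilon_ju_j$. With $\Phi=0$ at height $-1$, this is continuous and antisymmetric. Since $u_j^2=-|x_j-y_j|^2x_0y_0$, all the $u_j$ lie on one real line in $\mathbb C$. So $\Phi(x,y)=0$ forces both $u_0=0$ and $\sum_{j\geq1}\varepsilon_ju_j=0$. If $x\neq y$, the first nonzero $u_j$ then has modulus $\sqrt3$, and its term outweighs all later ones. Hence $x=y$. Extend $\Phi$ antisymmetrically to $X_0^2$. Then adjoin $t(x)-t(y)$ and the difference of the $\rr^{n-3}$-coordinates.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Suppose $f$ exists. Its image is closed. Cover the image by open sets with uniformly bounded preimages, using a locally finite cover of finite multiplicity. Mapping to the nerve and filling gives $g\colon f(X)\to X$ with $gf$ at bounded distance from the identity. So $g$ is proper and $gf$ is properly homotopic to the identity. Hence $H^{n-1}_c(X;\zz)$ injects into
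\[
\check H^{n-1}_c(f(X);\zz)\cong H_1(M,M-f(X);\zz)\subset H_0(M-f(X);\zz),
\]
which is free abelian. But
\[
H_c^{n-1}(X;\zz)\cong H^2_c(X_0;\zz)\cong\varinjlim_jH^1(\{t\geq j\};\zz)\cong\zz[1/3].\qedhere
\]
\end{proof}

\subsection{The case $k\leq n-2$}
Put $m=n-1$, $d=k-1$ and $l=n-k-1\geq1$. Then $m=d+l+1$, and the hypothesis $2n\leq3k+1$ reads $2l\leq d$. Our space is the cone on a $d$-complex of the kind introduced by Segal and Spie\.z \cite{SS} and by Freedman, Krushkal and Teichner \cite{FKT}. We use the building block from \cite{ST}. The proof of (b) is a version at infinity of the singular Borromean rings lemma of \cite{AMSW}.

Take $m+3$ vertices, one of them called $o$. Let $K$ consist of the sets that contain $o$ and have at most $l+2$ elements, and the sets that omit $o$ and have at most $d+1$ elements. Of any two complementary sets, exactly one belongs to $K$. Fix an $(l+1)$-simplex $\sigma$ containing $o$. The proper subsets of its complement form a $d$-sphere $S\subset K$. Remove an open disc from the interior of $\sigma$. Call the result $K^\circ$, and let $W$ be the boundary of the disc.

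Let $\Theta=S^l\times S^l$. Attach two copies $K_1^\circ,K_2^\circ$ of $K^\circ$ to $\Theta$ by identifying $W_1$ and $W_2$ with $S^l\times*$ and $*\times S^l$. This gives a finite $d$-complex $L$. Embed $L$ in an affine hyperplane missing the origin of a Euclidean space, and let $X=CL$ be the infinite cone, with the induced metric. In a compact contractible polyhedron, each $r$-ball contracts in the concentric ball of a fixed multiple of the radius. Applying this to the truncated cone and rescaling shows that the $k$-complex $X$ is uniformly contractible. We write its points as $(p,t)$ with $p\in L$ and $t\geq0$.

\begin{Lemma}\label{l:model}
There is a topological embedding of $K^\circ$ in $\rr^{l+1}\times\rr^d$ taking $W$ to $\{|x|=2\}\times0$, a collar of $W$ to $Q=\{1\leq|x|\leq2\}\times0$, and the rest of $K^\circ$ into $\{x_1\leq1\}$.
\end{Lemma}

\begin{proof}
The complex $K-\operatorname{int}\sigma$ lies in $\partial\sigma*S$, which we regard as the round sphere $S^l*S^d=S^m$. Let $v$ be an interior point of a $d$-simplex of $S$, and map $\sigma$ onto the hemisphere $\partial\sigma*v$. That $d$-simplex is maximal in $K$, so the resulting map $K\to S^m$ has $v$ as its only double point. Project stereographically from $v$ and rescale. Outside the ball of radius $1/2$, the image is then the union of $\rr^{l+1}\times0$, coming from $\sigma$, and $0\times\rr^d$, coming from $S$. Delete the part $|x|>2$ of the first plane. Replace the part of the second plane outside the ball of radius $3$ by the $d$-dimensional hemisphere with the same boundary and with pole $-3e_1$.
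\end{proof}

\begin{proof}[Proof of \textup{(a)}]
In $\rr^{l+1}\times\rr^l\subset\rr^m$, consider the solid torus
\[
\Omega_1=\{(x,z)\mid(|x|-4)^2+|z|^2\leq4\}
\]
and the discs $\Delta_1=\{|x|\leq2,\ z=0\}$ and $\Delta_2=\{(te_1,z)\mid(t-4)^2+|z|^2\leq4\}$. Identify $\Theta$ with $\partial\Omega_1$ and $W_i$ with $\partial\Delta_i$. Embed $K_1^\circ$ by Lemma~\ref{l:model}. Embed $K_2^\circ$ by the same map followed by the isometry that replaces $x_1$ by $4-x_1$ and exchanges $(x_2,\dots,x_{l+1})$ with $z$. The two copies meet only at $2e_1$. We obtain a map $g\colon L\to\rr^m$ that is injective on $K_1^\circ\cup K_2^\circ$ and on $\Theta\cup Q_1\cup Q_2$.

Let $P_i$ be the closure of $K_i^\circ-Q_i$, and put $\partial P_i=P_i\cap Q_i$. Off the diagonal, $\Phi(p,p')=g(p)-g(p')$ can vanish only on $\Theta\times P_1$, $\Theta\times P_2$ and their transposes. These four compact sets are disjoint and miss the diagonal. The frontier of $\Theta\times P_i$ in $L^2$ lies in
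\[
F_i=\bigl((W_1\cup W_2)\times P_i\bigr)\cup(\Theta\times\partial P_i).
\]
We claim that $\Phi|_{F_i}$ extends to a nowhere zero map on $\Theta\times P_i$. By homotopy extension, it suffices to deform $g|_\Theta$ off $g(P_i)$, keeping $W_1\cup W_2$ fixed and avoiding $g(\partial P_i)$ throughout.

For $i=1$, use a deformation retraction of $\Omega_1$ onto $W_1\cup\Delta_2$. The solid torus misses $g(\partial P_1)$, and $W_1\cup\Delta_2$ misses $g(P_1)$. For $i=2$, note that $m\geq2l+2$. Regard $\Omega_1$ as lying in the flat face of a large half-ball in $\rr^{2l+2}$, and let $\Omega_2$ be the complementary solid torus in the boundary of that half-ball. It misses $g(\partial P_2)$, and it deformation retracts onto $W_2\cup\Delta_1$, which misses $g(P_2)$. This proves the claim.

After these changes and their transposes, $\Phi\colon L^2\to\rr^m$ is antisymmetric and vanishes only on the diagonal. The required map on $X^2$ is
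\[
\bigl((p,t),(p',t')\bigr)\mapsto\bigl(\min\{t,t'\}\,\Phi(p,p'),\ t-t'\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Suppose $f$ exists. All coefficients are $\zz_2$. Put $A_i=f(CS_i)$. These sets are closed, and $A_1\cap A_2$ is compact because the fibers of $f$ are uniformly bounded. The Borel--Moore class $[A_i]=f_*[CS_i]$ is dual to an element of $H^{l+1}(M,M-A_i)$. Write this element as the coboundary of $u_i\in H^l(M-A_i)$. For large $t$, the cycle $z_t=f(\Theta\times t)$ misses $A_1\cup A_2$. We evaluate $u_1u_2$ on $z_t$ in two ways.

\emph{The value is $1$.} Let $J$ be the deleted join of $K$, consisting of the joins of ordered pairs of disjoint, possibly empty, simplices. Since $K$ is its own Alexander dual, $J$ is an $n$-sphere by Bier's theorem \cite[\S5.6]{Matousek}. Removing the interiors of the two disjoint $n$-balls $\sigma*S$ and $S*\sigma$ leaves the deleted join $J_-$ of $K-\operatorname{int}\sigma$. Work in the copy $K_i^\circ$. For large $t$, the formula
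\[
\lambda p+(1-\lambda)p'\mapsto\bigl(f(p,\lambda t),\ f(p',(1-\lambda)t)\bigr)
\]
defines an equivariant map $J_-\to M^2-\delta(M)\simeq S^{n-1}$. Coning over the two balls extends it to an equivariant map $J\to\rr^n$. The mod $2$ number of zeros in $J/\zz_2$ is $\langle w^n,[J/\zz_2]\rangle=1$. So the degree on $\partial\sigma*S$ is odd. This degree is the intersection number of $f|_{C\partial\sigma}$ and $f|_{CS}$, which equals $\langle u_i,f(\partial\sigma\times t)\rangle$. As $W_i$ is homologous to $\partial\sigma$ away from $S_i$, we get $\langle u_i,f(W_i\times t)\rangle=1$.

On the other hand, $\partial\sigma$ bounds in $K-\operatorname{int}\sigma$ by coning to a vertex outside $\sigma$. So $W_2$ bounds in $K_2^\circ$, which is disjoint from $S_1$. Hence $\langle u_1,f(W_2\times t)\rangle=0$, and likewise with the indices exchanged. Therefore $\langle u_1u_2,z_t\rangle=1$.

\emph{The value is $0$.} Let $U$ be the complement of a compact set containing $A_1\cap A_2$. In $U$ the closed sets $A_1$ and $A_2$ are disjoint, so
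\[
H^{2l+1}(U,U-A_1-A_2)\cong H^{BM}_{n-2l-1}(A_1\cap U)\oplus H^{BM}_{n-2l-1}(A_2\cap U).
\]
The coboundary of $u_1u_2$ has components $[A_1]\frown u_2$ and $[A_2]\frown u_1$. By the projection formula, the first is the image of $[CS_1\cap f^{-1}U]\frown f^*u_2$. Now $CS_1\cong\rr^{d+1}$ and $0<l<d$, so $f^*u_2$ vanishes outside a large ball of $CS_1$. Removing the image of this ball from $U$ makes the first component zero. We treat the second in the same way. Then the restriction of $u_1u_2$ to $U-A_1-A_2$ extends to a class on $U$.

Choose a compact set $C$ in which $M-U$ contracts. By Alexander duality, the map $H_{2l}(M-C)\to H_{2l}(U)$ is the restriction $\check H^{n-2l-1}(C)\to\check H^{n-2l-1}(M-U)$. It is zero because $n-2l-1>0$. For large $t$, the cycle $z_t$ misses $C$ and so bounds in $U$. Thus $\langle u_1u_2,z_t\rangle=0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{t:sharp}.

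\section{The gap between cobdim and cind}\label{s:gap}

\begin{Theorem}\label{t:gap}
Let $m=2^j-1$ with $j\geq4$, and let $W$ be a right-angled Coxeter group whose nerve is a flag PL triangulation of $L=\rr P^m\times S^1$. Then
\[
\cobdim(W)\leq m+5\qquad\text{and}\qquad\cind(W)\geq2m-2j.
\]
\end{Theorem}

\begin{proof}
We may replace $W$ by its Davis complex $\Sigma$, which is CAT(0). Away from a closed discrete set $\Gamma$ of points with link $L$, it is a PL $(m+2)$-manifold $\Sigma^\circ$.

\emph{Upper bound.} The Stiefel--Whitney classes of $L$ vanish in positive degrees. By Mayer--Vietoris, a class of positive degree on $\Sigma^\circ$ is determined by its restrictions to the links of the points of $\Gamma$. So the Stiefel--Whitney classes of $\Sigma^\circ$ vanish too. By a theorem of Wu \cite{Wu} (see also \cite{McCrory}), $w^{N+1}=0$ on the deleted product of a closed PL $N$-manifold with vanishing Stiefel--Whitney classes. Apply this to the doubles of compact submanifolds exhausting $\Sigma^\circ$. Since the coefficients form a field, we get $w^{m+3}=0$ on $(\Sigma^\circ)^2-\delta(\Sigma^\circ)$.

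Let $\nu\colon\Sigma\to\rr$ be continuous and injective on $\Gamma$. The pairs that are distinguished by $x\mapsto(d(x,\Gamma),\nu(x))$ form an invariant open set that maps equivariantly to $S^1$, so $w^2=0$ there. These two open sets cover $\Sigma^2-\delta(\Sigma)$, on which therefore $w^{m+5}=0$. Now use Lemma~\ref{l:basic}(2) and Proposition~\ref{p:compare}.

\emph{Lower bound.} The visual boundary of $\Sigma$ is the tree of manifolds $L\mathbin{\#}\overline L$ \cite[Theorem 2]{Sw}. This is an inverse limit of iterated connected sums along a null family of discs with dense union, and it does not depend on the choice of discs \cite[Theorem 1.3]{Sw}. We may choose them to miss a nowhere dense copy of $\rr P^m$. So $\rr P^m$ embeds in the boundary. Geodesic rays from a base point then give a map
\[
\gamma\colon C(\rr P^m)=\rr^{m+1}/\{\pm1\}\to\Sigma.
\]
For $p\neq p'$, the function $R\mapsto d(\gamma(Rp),\gamma(Rp'))$ is convex, vanishes at $0$, and is not identically zero. So it increases to infinity, uniformly on compact sets of such pairs. Apply Lemma~\ref{l:basic}(3) to $C=(S^m\times S^m)/\{\pm1\}$, with $t[x,v]=[x,-v]$ and $a[x,v]=\gamma(R(3x+v))$. If $\cind(W)\leq n$, we obtain a map $S^m\times S^m\to S^{n-1}$ that is odd in each variable.

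For $n-1>m$, such a map implies that $\rr P^m$ immerses in $\rr^{n-1}$ \cite{AGJ}. But $\rr P^m$ does not immerse in $\rr^{2m-2j-2}$ \cite{James}, and $2m-2j-2>m$. Hence $\cind(W)>2m-2j-1$.
\end{proof}

The spaces constructed in Section~\ref{s:sharp} do not come from groups, and we leave the following open.

\begin{Question}
Is there a group $G$ with a finite classifying space such that $\cind(G)<\updim(G)$?
\end{Question}

\end{document}
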